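# Uniformly conditioned local bases for high order finite elements on simplicial meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Winther constructed redundant frames for continuous piecewise polynomials whose $L^2$ condition number is bounded independently of the degree. We remove the redundancy and also control the stiffness matrix. In every dimension and for every degree we construct a basis supported on vertex patches. Its mass matrix is equivalent to its diagonal. Its stiffness matrix is equivalent to the direct sum of the linear element stiffness matrix and a diagonal matrix. The constants are independent of the degree and the mesh size. For either norm alone, the basis can be made hierarchical. We also give a closed-form basis whose $L^2$ condition number is bounded in terms of the dimension only.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a bounded Lipschitz polyhedral domain with a conforming simplicial mesh $\mathcal T$. Let $D$ be a possibly empty union of closed boundary facets. For $r\ge1$, let $S_r$ be the space of continuous piecewise polynomials of degree at most $r$ that vanish on $D$. Write $\lambda_v$ for the hat function of a vertex $v$, and $\omega_f$ for the union of the elements containing a face $f$.

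Let $\gamma$ bound the ratio of the diameter $h_T$ of each element to its inradius, and also the ratio $h_T/h_K$ for intersecting elements. The constants in $\lesssim$ and $\simeq$ depend only on $d$ and $\gamma$. The $L^2(\Omega)$ norm is $\|\cdot\|$. The *condition number* of a basis in a given inner product is that of its Gram matrix after scaling to unit diagonal.

### 1.1 Known results

**The $L^2$ norm.** Hu and Winther [10] construct, for every $d$, an explicit hierarchical frame supported on the patches $\omega_f$. Its $L^2$ condition number is bounded independently of $r$ by a mesh-dependent constant. The frame is redundant: one of their examples uses 772 functions for a space of dimension 316. The resulting bound for the stiffness matrix is $O(r^4)$.

For $d=2,3$, Ainsworth and Jiang [1] avoid redundancy. They use specially designed degree-dependent bases to precondition the mass matrix uniformly in $h$ and $r$.

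**The $H^1$ norm.** The classical direct splitting into vertex, edge and interior functions gives the bound $O(1+\log^2r)$ for $d=2$ [2]. Uniform bounds are known for *redundant* splittings into patch spaces. They are due to Schöberl, Melenk, Pechstein and Zaglmayr [13] for $d=2,3$, and follow in every dimension from the bubble transform of Falk and Winther [9]. Li and Zheng [11] extend them to variable degrees and reaction–diffusion norms.

Brubeck, Farrell, Kirby and Parker [4] use reference eigenfunctions to decouple the element interiors. They retain patch solves for the interface unknowns, and their method is not robust when the mass term dominates. Pazner [12] obtains uniform low-order-refined preconditioners on triangles by passing through a larger space containing rational functions. Wavelet preconditioners for the interior of tensor-product elements are given in [3].

To my knowledge, no local basis with $H^1$ condition number bounded in $r$ was known on general simplicial meshes for any $d\ge2$. For $d\ge4$, I know of none even for $L^2$.

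### 1.2 New results

For $a,b\ge0$ put $\|u\|_{a,b}^2=a\|\nabla u\|^2+b\|u\|^2$.

**Theorem 1.**

(i) For every $r\ge1$ there are functions $\phi_j$, each supported in one vertex patch, that complete the hat function basis of $S_1$ to a basis of $S_r$ and satisfy
$$
\Big\|u_{\rm lin}+\sum_jc_j\phi_j\Big\|_{a,b}^2\simeq\|u_{\rm lin}\|_{a,b}^2+\sum_jc_j^2\|\phi_j\|_{a,b}^2 \tag{1}
$$
for all $u_{\rm lin}\in S_1$, all real $c_j$, and **all** $a,b\ge0$.

(ii) For each fixed $(a,b)\ne(0,0)$ there is a single sequence $(\phi_j)$, independent of $r$ and with supports in vertex patches, that satisfies (1). For every $r$, its members of degree at most $r$ complete the hat functions to a basis of $S_r$.

The basis in (i) thus has $L^2$ condition number $\lesssim1$. Its $H^1$ condition number is at most a constant times that of linear elements on the same mesh. It is computed from explicit operators and from generalized eigenproblems on the reference simplex, whose number depends only on $d$.

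For $D=\emptyset$, part (ii) gives hierarchical, locally supported Riesz bases of $L^2(\Omega)$ and of $H^1(\Omega)$. The latter is a simplicial counterpart of the integrated Legendre basis.

Both parts come from a direct decomposition that does not depend on the degree.

**Theorem 2.** There are spaces $V_v\subset\bigcup_rS_r$ of functions supported in $\omega_v$ such that
$$S_r=S_1\oplus\bigoplus_v(V_v\cap S_r)\qquad\text{for every }r\ge1.$$
The components of $u=u_{\rm lin}+\sum_vu_v$ satisfy $\|u\|_{a,b}^2\simeq\|u_{\rm lin}\|_{a,b}^2+\sum_v\|u_v\|_{a,b}^2$ for all $a,b\ge0$.

For $L^2$ alone there is a closed formula, and shape regularity is not needed. Number the vertices of an $m$-dimensional face $f$ as $0,\dots,m$. Put $B_f=\lambda_0\cdots\lambda_m$ and $s_j=\lambda_0+\dots+\lambda_j$. For $\mathbf n\in\mathbb N_0^m$ with $k:=|\mathbf n|+m+1\le r$, define
$$
J_{\mathbf n}=\prod_{j=1}^m s_j^{n_j}\,P_{n_j}^{(2n_1+\dots+2n_{j-1}+3j-1,\;2)}\!\Big(\frac{2\lambda_j}{s_j}-1\Big),
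\qquad
\phi_{f,\mathbf n}=B_f\,J_{\mathbf n}\,P_{r-k}^{(d-m,\;2k+m)}(2s_m-1),
$$
where $P_n^{(\alpha,\beta)}$ are the Jacobi polynomials.

**Theorem 3.** The functions $\phi_{f,\mathbf n}$, for all faces $f\not\subset D$ of dimensions $0,\dots,d$, form a basis of $S_r$. Each $\phi_{f,\mathbf n}$ is supported in $\omega_f$. On every conforming simplicial mesh, the $L^2$ condition number of this basis is bounded by a constant depending only on $d$.

The two parts of Theorem 1 cannot be merged. Nor can part (i) be achieved with the conventional structure of Theorem 3.

**Proposition 4.** Let $\kappa_0,\kappa_1$ be the $L^2$ and $H^1$ condition numbers of a basis of $\mathcal P_r(0,1)$. Suppose that either

(a) the basis contains a basis of $\mathcal P_n$ for each $1\le n\le r$, or

(b) only one basis function is nonzero at $0$.

Then $\kappa_0\kappa_1\ge c\,r^2$ with an absolute constant $c>0$.

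These results concern conditioning only. The constants are not optimized, and no sparsity within an element is claimed.

**Method.** We visit the elements in turn and subtract an extension of the current residual from each. This is the principle of the decompositions of Ciesielski and Figiel [5] and of Dahmen and Schneider [6]. Our extension must preserve every polynomial degree. It is built from the averages and rational cut-offs of [9], with averaging over one element as in [11].

A suitable ordering confines the extensions to vertex patches, except for those from certain starting elements. These are handled by a direct splitting of the polynomials on one simplex. All estimates needed for these operators are proved below.

## 2. Notation

We identify a face with its set of vertices and allow the empty face. Thus $T\setminus g$ is the face of $T$ opposite $g$. Put
$$\lambda_g=(\lambda_v)_{v\in g},\qquad t_g=1-\sum_{v\in g}\lambda_v,\qquad t_\emptyset=1.$$
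On any simplex $T$ we use the affine invariant quantities
$$
\|u\|_{0,T}^2=\frac1{|T|}\int_Tu^2,\qquad
|u|_{1,T}^2=\sum_{\{v,z\}\subset T}\|(v-z)\cdot\nabla u\|_{0,T}^2,\qquad
\|u\|_{1,T}^2=\|u\|_{0,T}^2+|u|_{1,T}^2.
$$
We call $(v-z)\cdot\nabla u$ an edge derivative. For a mesh element, $\|\nabla u\|_{L^2(T)}^2\simeq|T|h_T^{-2}|u|_{1,T}^2$. Projections are *complementary* if they sum to the identity and the product of any two distinct ones is zero.

We use three elementary facts.

**(F1)** Let $g$ be a face of an element $T$, of dimension $m$ with $0\le m<d$. Write $x\in T$ as $x=\sum_{v\in g}\lambda_vv+t_gy$ with $y\in T\setminus g$. The normalized measure on $T$ is the product of the normalized measure in $y$ and the measure $C_{d,m}t_g^{d-m-1}d\lambda_g$ on $\{\lambda_g\ge0,\ t_g\ge0\}$.

**(F2)** Let $s\le t$ each be a sum of distinct barycentric coordinates of $T$, with $t\not\equiv0$. The edge derivatives of $s/t$ are bounded by $2/t$. Hence
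$$\|(s/t)q\|_{0,T}\le\|q\|_{0,T},\qquad |(s/t)q|_{1,T}\le|q|_{1,T}+C_d\|q/t\|_{0,T}.$$

**(F3)** Each element meets at most $\nu\lesssim1$ elements, itself included. Any two elements containing a nonempty face $g$ are joined by a chain of elements containing $g$ in which consecutive members share a facet.

The first part of (F3) follows by comparing volumes. For the second, take a point in the relative interior of $g$. Since $\Omega$ is Lipschitz, this point has arbitrarily small open neighborhoods with connected intersection with $\Omega$. Removing the faces of codimension at least two leaves that intersection connected.

## 3. A direct splitting on one simplex

In this section the constants depend only on $d$.

**Lemma 5.** Let $w=(1-\xi)^\alpha$ with $\alpha\in\{0,\dots,d-1\}$, and let $\|\cdot\|_w$ be the norm of $L^2((0,1),w\,d\xi)$. There are complementary projections $M,L,R$ on $\mathbb R[\xi]$, none of which raises the degree, such that the range of $M$ is the constants and
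$$L\xi=\xi,\qquad (Lu)(0)=0,\qquad (Ru)(1)=0.$$
All three are bounded in $\|\cdot\|_w$, and
$$\|(Lu)'\|_w+\|(Ru)'\|_w+\|Ru/(1-\xi)\|_w\lesssim\|u'\|_w.\tag{2}$$

*Proof.* The polynomials $\psi_n=\sqrt{2n+\alpha+1}\,P_n^{(\alpha,0)}(2\xi-1)$ are orthonormal for $w$, and
$$\psi_n(0)=(-1)^n\sqrt{2n+\alpha+1},\qquad \psi_n(1)=\sqrt{2n+\alpha+1}\binom{n+\alpha}{n}.$$
For $u=\sum\hat u_n\psi_n$, the Jacobi differential equation gives
$$\sum_n n(n+\alpha+1)\hat u_n^2=\int_0^1\xi(1-\xi)(u')^2w\le\|u'\|_w^2.\tag{3}$$
See [16, Chapter IV] for these facts.

*Construction.* We perform two lifting steps, in the sense of [15]. Put $\theta_0=\psi_0$ and
$$
\begin{aligned}
\theta_n&=\psi_n+\sigma_n\psi_{n-1},&\sigma_n&=-\psi_n(0)/\psi_{n-1}(0)&&(n\text{ odd}),\\
\theta_n&=\psi_n-\tau_n\theta_{n-1},&\tau_n&=\psi_n(1)/\theta_{n-1}(1)&&(n\ge2\text{ even}).
\end{aligned}
$$
Here $1\le\sigma_n\le\sqrt3$ and $0<\tau_n\le\psi_n(1)/\psi_{n-1}(1)\lesssim1$. Each $\theta_n$ has degree $n$. It vanishes at $0$ for odd $n$, and at $1$ for even $n\ge2$.

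In this basis, let $M$, $L$ and $R$ select the index $0$, the odd indices and the positive even indices, respectively. Since $\theta_1$ is a multiple of $\xi$, the algebraic claims hold. Moreover,
$$
R\psi_0=R\psi_1=0,\qquad M\psi_n=0\ \ (n\ge2),\qquad
R\psi_n=\begin{cases}\theta_n,&n\ge2\text{ even},\\-\sigma_n\theta_{n-1},&n\ge3\text{ odd}.\end{cases}
$$
So $M$ and $R$ have banded matrices with bounded entries in the basis $(\psi_n)$. Hence $M$, $R$ and $L=I-M-R$ are bounded.

*Proof of (2).* For a polynomial $G$ with $G(1)=0$, put
$$\delta G=(wG)'/w=G'-\alpha G/(1-\xi).$$
This is a polynomial of lower degree, and integration by parts gives
$$(\delta G,q)_w=-G(0)q(0)-(G,q')_w.\tag{4}$$
For $j<m$, take $q=\psi_m$ and $G=\psi_j-\psi_j(1)\psi_m/\psi_m(1)$. The left side of (4) vanishes, and $|G(0)|\le2|\psi_m(0)|$. Therefore
$$|(\psi_j,\psi_m')_w|\le2\psi_m(0)^2\lesssim m.\tag{5}$$
For $j\ge m$ this inner product is zero.

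For $n\ge2$ let $G_n=R\psi_n-(1-\xi)\psi_n$. This polynomial vanishes at $1$. It vanishes at $0$ because $M\psi_n=0$ and $(L\psi_n)(0)=0$. It has bounded norm and is a combination of the $\psi_j$ with $n-3\le j\le n+1$.

By (4) and (5), $\delta G_n$ is a combination of $\psi_{n-2},\psi_{n-1},\psi_n$ with coefficients $O(n)$. By (3), $G=\sum_{n\ge2}\hat u_nG_n$ therefore satisfies $\|\delta G\|_w\lesssim\|u'\|_w$. Since $G(0)=G(1)=0$, another integration by parts gives
$$\big(\delta G,\,G/(1-\xi)\big)_w=-\tfrac{\alpha+1}2\|G/(1-\xi)\|_w^2.$$
It follows that $\|G/(1-\xi)\|_w+\|G'\|_w\lesssim\|u'\|_w$.

Finally, $Ru=G+(1-\xi)\tilde u$ with $\tilde u=u-\hat u_0\psi_0-\hat u_1\psi_1$, and (3) gives $\|\tilde u\|_w+\|\tilde u'\|_w\lesssim\|u'\|_w$. This proves the bounds for $R$. The bound for $L$ follows from $(Lu)'=u'-(Ru)'$. ∎

For a proper face $g$ of an element $T$, let $X_g$ be the space of polynomials in $\lambda_g$. In particular $X_\emptyset=\mathbb R$.

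**Lemma 6.** Let $v\in g\subsetneq T$ and $g'=g\setminus v$. There are complementary projections $M,L,R$ on $X_g$ that do not raise the degree, are bounded in $\|\cdot\|_{0,T}$ and in $\|\cdot\|_{1,T}$, and satisfy
$$MX_g=X_{g'},\qquad \lambda_vX_{g'}\subset LX_g\subset\lambda_vX_g,\qquad RX_g\subset t_gX_g,\qquad \|Rp/t_g\|_{0,T}\lesssim|p|_{1,T}.$$
They act on the variable $\lambda_v$ with $\lambda_{g'}$ held fixed.

*Proof.* Put $\rho=t_{g'}=\lambda_v+t_g$ and $\xi=\lambda_v/\rho$, so that $t_g=\rho(1-\xi)$. Use $(\xi,\lambda_{g'})$ as coordinates. By (F1), for fixed $\lambda_{g'}$ the measure in $\xi$ is proportional to $(1-\xi)^\alpha d\xi$ with $\alpha=d-\dim g-1$. Apply the operators of Lemma 5 in $\xi$.

For $q\in X_{g'}$, they map $\lambda_v^nq=\xi^n\rho^nq$ to combinations of $\xi^j\rho^nq=\lambda_v^j\rho^{n-j}q$ with $j\le n$. So they preserve $X_g$ and do not raise the degree. The claims about their ranges and the bounds in $\|\cdot\|_{0,T}$ follow from Lemma 5.

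In the new coordinates, the partial derivatives are
$$\partial_\xi=\rho\,\frac{\partial}{\partial\lambda_v},\qquad \tilde\partial_z=\frac{\partial}{\partial\lambda_z}-\xi\frac{\partial}{\partial\lambda_v}\quad(z\in g').$$
Hence, for $p\in X_g$,
$$|p|_{1,T}^2\simeq\|\rho^{-1}\partial_\xi p\|_{0,T}^2+\sum_{z\in g'}\|\tilde\partial_zp\|_{0,T}^2.$$
The operators commute with each $\tilde\partial_z$, so their $L^2$ bounds control the sum. Squaring (2), dividing by $\rho^2$ and integrating over $\lambda_{g'}$ controls the first term and $Rp/t_g$. ∎

**Lemma 7.** Number the vertices of $T$ as $0,\dots,d$. There are complementary projections $\Pi_0,\dots,\Pi_d$ on the space $\mathcal P(T)$ of all polynomials, bounded in $\|\cdot\|_{0,T}$ and in $\|\cdot\|_{1,T}$, such that $\Pi_i\mathcal P_r\subset\lambda_i\mathcal P_{r-1}$ for all $r\ge1$.

*Proof.* For $1\le k\le d+1$, let $X_k$ and $t_k=\lambda_0+\dots+\lambda_{k-1}$ be the space $X_g$ and the function $t_g$ for $g=\{k,\dots,d\}$. Thus $X_1=\mathcal P(T)$ and $X_{d+1}=\mathbb R$.

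Lemma 6 with $v=k$ gives $X_k=X_{k+1}\oplus\mathcal L_k\oplus\mathcal R_k$, where $\mathcal L_k$ and $\mathcal R_k$ are the ranges of $L$ and $R$. Put $\mathcal R_{d+1}=\mathbb R$. Every polynomial then has a unique expansion
$$p=\sum_{k=1}^d\ell_k+\sum_{k=1}^{d+1}t_kq_k,\qquad \ell_k\in\mathcal L_k,\quad t_kq_k\in\mathcal R_k,\quad q_k\in X_k.$$
Each summand depends boundedly on $p$ in both norms, and $\|q_k\|_{0,T}\lesssim\|p\|_{1,T}$. If $p\in\mathcal P_r$ with $r\ge1$, then $\ell_k\in\mathcal P_r$ and $q_k\in\mathcal P_{r-1}$. Define
$$\Pi_0p=\lambda_0\sum_{k\ge1}q_k,\qquad \Pi_jp=\ell_j+\lambda_j\sum_{k>j}q_k\quad(1\le j\le d).$$
These operators sum to the identity and map $\mathcal P_r$ as claimed. They are bounded by (F2), applied to $\lambda_jq_k=(\lambda_j/t_k)(t_kq_k)$.

For $k>j\ge1$ we have $\lambda_jq_k\in\lambda_jX_{j+1}\subset\mathcal L_j$. So the range of $\Pi_j$ lies in $\mathcal L_j$, on which $\Pi_i$ acts as $\delta_{ij}I$. This gives $\Pi_i\Pi_j=\delta_{ij}\Pi_j$ for $j\ge1$. The case $j=0$ follows from $\Pi_0=I-\sum_{j\ge1}\Pi_j$. ∎

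## 4. Extension from one element

Fix an element $T$. Let $\Gamma$ be a family of proper faces of $T$ that contains $\emptyset$ and is closed under taking subsets. Let $\mathcal P^\Gamma$ be the space of polynomials on $T$ vanishing on all faces in $\Gamma$. Give it the Hilbert norm
$$\|p\|_\Gamma^2=|p|_{1,T}^2+\sum_{g\in\Gamma}\|p/t_g\|_{0,T}^2.$$
This is finite because each $p/t_g$ is bounded.

**Lemma 8.** There is a linear map $E$ from $\mathcal P^\Gamma$ to the continuous piecewise polynomials on $\mathcal T$ with the following properties.

1. $Ep=p$ on $T$, and $Ep$ has degree at most $\max(1,\deg p)$.
2. $Ep=0$ on every element or face $K$ of the mesh with $K\cap T\in\Gamma$.
3. $\|Ep\|_{0,K}\lesssim\|p\|_{0,T}$ and $\|Ep\|_{1,K}\lesssim\|p\|_\Gamma$ on every element $K$.

*Proof.* For $g\subseteq T$ define the following function of the independent variables $\lambda_g$:
$$A_gp=\frac1{|T|}\int_Tp\Big(\sum_{v\in g}\lambda_vv+t_gy\Big)\,dy.$$
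It is a polynomial of degree at most $\deg p$. For nonempty $g\in\Gamma$ it vanishes where $t_g=0$. Hence $Q_g=A_gp/t_g$ is a polynomial of degree less than $\max(1,\deg p)$ for every $g\in\Gamma$, including $g=\emptyset$. Substitute the hat functions for the variables and set
$$Ep=A_Tp-t_T\sum_{f\in\Gamma}\ \sum_{g\subseteq f}(-1)^{\#(f\setminus g)}Q_g.$$
On $T$ we have $t_T=0$ and $A_Tp=p$. This proves property 1.

Let $e=K\cap T$. On $K$, the hat functions of the vertices in $T\setminus e$ vanish, so
$$Ep=A_ep-t_e\sum_{f\in\Gamma}\ \sum_{g\subseteq f}(-1)^{\#(f\setminus g)}Q_{g\cap e}\qquad\text{on }K.\tag{6}$$
The inner sum cancels in pairs unless $f\subseteq e$. If $e\in\Gamma$, inclusion–exclusion reduces the double sum to $Q_e$. This proves property 2.

For property 3 we first show that
$$\|A_g\varphi\|_{0,K}\lesssim\|\varphi\|_{0,T}\qquad(g\subsetneq T,\ g\subset K,\ \varphi\in L^2(T)).\tag{7}$$
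The case $g=\emptyset$ is immediate. Otherwise let $m=\dim g$. By (F1) we may take $K=T$. With respect to the normalized measure, $A_g$ has the kernel
$$\mathcal K(x,z)=t_g(x)^{-d}\,\mathbf 1\{\lambda_v(z)\ge\lambda_v(x)\text{ for all }v\in g\}.$$
At the point $z=\sum_{v\in g}\lambda_v(x)v+t_g(x)y$ we have
$$t_g(z)=t_g(x)\,t_g(y).\tag{8}$$
Since $t_g^{-1/2}$ is integrable, this gives $A_g(t_g^{-1/2})\lesssim t_g^{-1/2}$. In the other variable, (F1) and the substitution $\zeta=\lambda_g(z)-\lambda_g(x)$ give
$$\frac1{|T|}\int_T\mathcal K(x,z)\,t_g(x)^{-1/2}dx\lesssim\int_{\mathbb R_+^{m+1}}\Big(t_g(z)+\sum_v\zeta_v\Big)^{-m-3/2}d\zeta\lesssim t_g(z)^{-1/2}.$$
Schur's test proves (7).

The derivative $\partial A_gp/\partial\lambda_v$ is the average of $(v-y)\cdot\nabla p$, and $v-y$ is a convex combination of the vectors $v-z$, with $z$ a vertex of $T$. Also, (8) gives $|A_gp|/t_g\le A_g(|p|/t_g)$. So (7) implies
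$$|A_gp|_{1,K}\lesssim|p|_{1,T},\qquad \|A_gp/t_g\|_{0,K}\lesssim\|p/t_g\|_{0,T}.\tag{9}$$

For $K\ne T$, formula (6) consists of $A_ep$ and boundedly many terms $\pm(t_e/t_g)A_gp$ with $g\in\Gamma$ and $g\subseteq e$. Since $t_e\le t_g$, property 3 follows from (7), (9) and (F2) on $K$. For $K=T$ it follows from property 1. ∎

The weighted terms in $\|\cdot\|_\Gamma$ are controlled by Hardy inequalities. If $p$ vanishes on the facet of $T$ opposite $v$, then the one-dimensional Hardy inequality, on segments parallel to an edge through $v$, gives
$$\|p/\lambda_v\|_{0,T}\le2|p|_{1,T}.\tag{10}$$

**Lemma 9.** Let a continuous piecewise polynomial $u$ vanish on a facet $F$, and let $\emptyset\ne g\subseteq F$. Then every element $T\supset g$ satisfies
$$\|u/t_g\|_{0,T}^2\lesssim\sum_{K\supset g}|u|_{1,K}^2,$$
where the sum is over elements.

*Proof.* If $g=F$, use (10). Otherwise, by (F3), choose a chain $K_1\supset F,\ K_2,\dots,K_n=T$ of elements containing $g$, with $n\le\nu$. Fix $\lambda_g$ with $t_g>0$ and put
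$$U(y)=u\Big(\sum_{v\in g}\lambda_vv+t_gy\Big),\qquad y\in\bigcup_i(K_i\setminus g).$$
The simplices $K_i\setminus g$ have dimension at least one, and consecutive ones share a facet. The function $U$ is continuous and vanishes on the facet $F\setminus g$ of the first.

For a simplex $\Sigma$ with a facet $\Sigma'$, the Friedrichs and trace inequalities read
$$\|U\|_{0,\Sigma}\lesssim|U|_{1,\Sigma}+\|U\|_{0,\Sigma'},\qquad \|U\|_{0,\Sigma'}\lesssim\|U\|_{1,\Sigma}.$$
Applying them along the chain gives $\|U\|_{0,T\setminus g}^2\lesssim\sum_i|U|_{1,K_i\setminus g}^2$. Each edge derivative of $U$ is $t_g$ times an edge derivative of $u$. Divide by $t_g^2$ and integrate over $\lambda_g$. By (F1), the measure in $\lambda_g$ is the same for all $K_i$, so the claim follows. ∎

## 5. Proof of Theorems 1 and 2

We use the auxiliary norm
$$\|u\|_*^2=\sum_T|T|h_T^{-2}\|u\|_{1,T}^2\simeq\|\nabla u\|^2+\sum_Th_T^{-2}\|u\|_{L^2(T)}^2.$$

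### Step 1. Ranking the elements

Choose a maximal family of pairwise disjoint closed elements that are disjoint from $D$, and call them *seeds*. Call an element a *root* if it is a seed or has a facet in $D$.

By maximality, every element shares a vertex with a root. By (F3), the least number $\ell(T)$ of facet crossings needed to reach a root from $T$ is at most $\nu$.

Choose colors $\chi(T)\in\{1,\dots,\nu\}$ so that distinct intersecting elements have different colors. Give the seeds rank $0$, and give every other element rank $\nu\ell(T)+\chi(T)$. Then:

- the number of ranks is $\lesssim1$;
- distinct elements of equal rank are disjoint;
- every non-seed has a facet that lies in $D$ or in an element of lower rank.

Let $\Gamma_T$ consist of $\emptyset$ and all faces of $T$ that lie in $D$ or in an element of lower rank. We will use the following observation.

**(Z)** If a function vanishes on $D$ and on all elements of lower rank than $T$, then each nonempty $g\in\Gamma_T$ lies in a facet on which that function vanishes.

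### Step 2. Blocks

A *block* $\beta$ consists of an element $T_\beta$, a vertex $v_\beta$ of it, a family $\Gamma_\beta$, and a space $Y_\beta\subset\mathcal P^{\Gamma_\beta}$.

- A non-seed $T$ has one block. We take $\Gamma_\beta=\Gamma_T$ and $Y_\beta=\mathcal P^{\Gamma_T}$, and choose $v_\beta$ opposite a facet in $\Gamma_T$.
- A seed $T$ has one block for each vertex $i$. We take $v_\beta=i$ and $Y_\beta=\Pi_i\mathcal P(T)$, and let $\Gamma_\beta$ consist of all subsets of $T\setminus i$.

In both cases $\Gamma_\beta$ contains the facet opposite $v_\beta$. Let $E_\beta$ be the extension of Lemma 8 for $(T_\beta,\Gamma_\beta)$, and let $p\in Y_\beta$.

By property 2, $E_\beta p$ is supported in $\omega_{v_\beta}$. It also vanishes on $D$ and on every element other than $T_\beta$ whose rank is at most that of $T_\beta$. With $T=T_\beta$, we have
$$\|E_\beta p\|^2\simeq|T|\,\|p\|_{0,T}^2,\qquad \|\nabla E_\beta p\|^2\simeq\|E_\beta p\|_*^2\simeq|T|h_T^{-2}\|p\|_{\Gamma_\beta}^2.\tag{11}$$

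The upper bounds come from Lemma 8. For the lower bounds, use $E_\beta p=p$ on $T$ and apply Lemma 9 to $E_\beta p$ for each nonempty $g\in\Gamma_\beta$. Its hypothesis holds by (Z) for a non-seed, and with $F=T\setminus v_\beta$ for a seed. The term $g=\emptyset$ of $\|p\|_{\Gamma_\beta}^2$ is bounded by any other weighted term, since $t_g\le1$.

### Step 3. A stable direct sum

We claim that
$$S_r=\bigoplus_\beta E_\beta(Y_\beta\cap\mathcal P_r)\qquad(r\ge1),\tag{12}$$
and that the components of $u=\sum_\beta E_\beta p_\beta$ satisfy
$$\sum_\beta\|E_\beta p_\beta\|^2\lesssim\|u\|^2,\qquad \sum_\beta\|E_\beta p_\beta\|_*^2\lesssim\|u\|_*^2.\tag{13}$$

*Directness.* Suppose that not all $p_\beta$ vanish. Let $T$ have the lowest rank among the elements carrying a nonzero $p_\beta$. On $T$, the sum $\sum_\beta E_\beta p_\beta$ equals $\sum_{T_\beta=T}p_\beta$. This is nonzero, by Lemma 7 if $T$ is a seed.

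*Existence.* Let $u^{(0)}=u\in S_r$. Suppose that $u^{(j)}\in S_r$ vanishes on all elements of rank less than $j$. For each element $T$ of rank $j$, set
$$p_\beta=u^{(j)}|_T\quad\text{if $T$ is not a seed},\qquad p_\beta=\Pi_{v_\beta}(u^{(j)}|_T)\quad\text{if $T$ is a seed}.$$
Then $p_\beta\in Y_\beta\cap\mathcal P_r$. The function
$$u^{(j+1)}=u^{(j)}-\sum_{\operatorname{rank}T_\beta=j}E_\beta p_\beta$$
lies in $S_r$ and vanishes on all elements of rank at most $j$. After the last rank the residual is zero.

*Stability.* For a block on an element $T$ of rank $j$,
$$\|p_\beta\|_{0,T}\lesssim\|u^{(j)}\|_{0,T},\qquad \|p_\beta\|_{\Gamma_\beta}^2\lesssim\sum_{K\cap T\ne\emptyset}\|u^{(j)}\|_{1,K}^2.$$
For a non-seed, this follows from (Z) and Lemma 9. For a seed, it follows from Lemma 7 and (10), because $t_g\ge\lambda_{v_\beta}$ for $g\in\Gamma_\beta$.

By (11) and (F3), the parts of the sums in (13) belonging to rank $j$ are $\lesssim\|u^{(j)}\|^2$ and $\lesssim\|u^{(j)}\|_*^2$, respectively. The supports have bounded overlap, so
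$$\|u^{(j+1)}\|\lesssim\|u^{(j)}\|,\qquad \|u^{(j+1)}\|_*\lesssim\|u^{(j)}\|_*.$$
Since the number of ranks is bounded, (13) follows.

### Step 4. Separating the linear elements

Members of $Y_\beta$ vanish on the facet opposite $v_\beta$. So $Y_\beta\cap\mathcal P_1$ is either $\{0\}$ or $\mathbb R\lambda_{v_\beta}$. In the second case no $g\in\Gamma_\beta$ contains $v_\beta$. Then $\lambda_{v_\beta}\le t_g$ for all such $g$, and $\|\lambda_{v_\beta}\|_{\Gamma_\beta}\lesssim1$.

Let $Y_\beta'$ be the $L^2(T_\beta)$-orthogonal complement of $Y_\beta\cap\mathcal P_1$ in $Y_\beta$. The orthogonal projection onto $Y_\beta'$ preserves each $Y_\beta\cap\mathcal P_r$. By the preceding bound, it is bounded in $\|\cdot\|_{\Gamma_\beta}$ as well as in $\|\cdot\|_{0,T_\beta}$. Using (12) for the degrees $r$ and $1$, we obtain
$$S_r=S_1\oplus\bigoplus_\beta E_\beta(Y_\beta'\cap\mathcal P_r).\tag{14}$$
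By (11) and (13), the components of $u=u_{\rm lin}+\sum_\beta u_\beta$ satisfy
$$\sum_\beta\|u_\beta\|^2\lesssim\|u\|^2,\qquad \sum_\beta\|\nabla u_\beta\|^2\lesssim\|u\|_*^2.$$

The $u_\beta$ do not change when a member of $S_1$ is subtracted from $u$. Let $Iu\in S_1$ be the Scott–Zhang interpolant [14], with the averaging facets of the vertices in $D$ chosen in $D$. It satisfies $\|u-Iu\|_*\lesssim\|\nabla u\|$. Hence $\sum_\beta\|\nabla u_\beta\|^2\lesssim\|\nabla u\|^2$.

Bounded overlap and the triangle inequality now give
$$\|u\|_{a,b}^2\simeq\|u_{\rm lin}\|_{a,b}^2+\sum_\beta\|u_\beta\|_{a,b}^2\tag{15}$$
for $(a,b)=(1,0)$ and $(0,1)$, and therefore for all $a,b\ge0$.

Set $V_v=\bigoplus_{v_\beta=v}E_\beta Y_\beta'$. Each vertex has boundedly many blocks, so (14) and (15) prove Theorem 2.

### Step 5. The bases

By (11), for $p\in Y_\beta'$ and $T=T_\beta$,
$$\|E_\beta p\|_{a,b}^2\simeq|T|\big(a\,h_T^{-2}\|p\|_{\Gamma_\beta}^2+b\,\|p\|_{0,T}^2\big).\tag{16}$$

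For Theorem 1(i), choose a basis of $Y_\beta'\cap\mathcal P_r$ that is orthogonal for both $\|\cdot\|_{0,T}$ and $\|\cdot\|_{\Gamma_\beta}$. This is a symmetric generalized eigenproblem, as used for bubble spaces in [4, 8]. Let the $\phi_j$ be the images of these bases under the maps $E_\beta$. The right side of (16) is then diagonal for all $a,b$, and (15) gives (1).

In barycentric coordinates, the eigenproblem depends only on $r$ and on $\Gamma_T$ for a non-seed, or on $r$ and the index $i$ for a seed. So the number of different eigenproblems is bounded in terms of $d$.

For Theorem 1(ii), choose nested bases of the spaces $Y_\beta'\cap\mathcal P_r$, $r=2,3,\dots$. Apply Gram–Schmidt in order of increasing degree, using the inner product on the right of (16), and then apply $E_\beta$. The claim follows from (14), (15) and (16). ∎

## 6. Proof of Theorem 3

In this section the constants depend only on $d$. Each $J_{\mathbf n}$ is a homogeneous polynomial of degree $|\mathbf n|$ in $\lambda_f$. On $f$ these are the classical orthogonal polynomials for the weight $B_f^2$. They are mutually orthogonal, and those with $|\mathbf n|\le n$ form a basis of $\mathcal P_n(f)$ [7, §5.3].

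*Basis property.* Let $Z_f$ be the span of the $\phi_{f,\mathbf n}$. The factor $B_f$ makes these functions vanish on all elements and faces not containing $f$. Their traces on $f$ are nonzero multiples of $B_fJ_{\mathbf n}$. These traces form a basis of the polynomials in $\mathcal P_r(f)$ that vanish on the proper faces of $f$. Matching traces in order of increasing dimension gives $S_r=\bigoplus_{f\not\subset D}Z_f$.

*Orthogonality.* Let $f$ be a proper face of an element $T$, of dimension $m$. Write $\lambda_f=s\eta$ with $s=s_m=1-t_f$, and regard $\eta$ as a point of $f$. By (F1), the measure is proportional to $s^m(1-s)^{d-m-1}ds\,d\eta$. Also,
$$\phi_{f,\mathbf n}=(B_fJ_{\mathbf n})(\eta)\;s^kP_{r-k}^{(d-m,\,2k+m)}(2s-1).$$
So for fixed $f$ these functions are orthogonal in $L^2(T)$. This also holds for $f=T$.

*Minimality.* Let $f\subsetneq T$ and $z\in Z_f$. Suppose that $q\in X_f\cap\mathcal P_r$ is divisible by $B_f$ and equals $z$ on $f$. We claim that
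$$\|z\|_{0,T}\le\|q\|_{0,T}.\tag{17}$$
The difference $q-z$ is divisible by $B_ft_f$, with a quotient of degree at most $r-m-2$. A homogeneous polynomial of degree $j$ in $\lambda_f$ is a combination of the $s^{j-|\mathbf n|}J_{\mathbf n}$ with $|\mathbf n|\le j$. Therefore
$$q-z=(1-s)B_f\sum_{\mathbf n}J_{\mathbf n}\,q_{\mathbf n}(s),\qquad \deg q_{\mathbf n}\le r-k-1.$$
The inner product of this with $\phi_{f,\mathbf n}$ is a multiple of
$$\int_0^1q_{\mathbf n}(s)\,P_{r-k}^{(d-m,\,2k+m)}(2s-1)\,(1-s)^{d-m}s^{2k+m}\,ds=0.$$
So $q-z$ is orthogonal to $z$, which proves (17).

*The key estimate.* Let $p\in\mathcal P_r(T)$ agree on $f\subsetneq T$ with some $z\in Z_f$. We show that
$$\|z\|_{0,T}\le C_d\|p\|_{0,T}.\tag{18}$$
Average $p$ over the variable $y$ in (F1). This gives $q\in X_f\cap\mathcal P_r$ with the same trace on $f$ and with $\|q\|_{0,T}\le\|p\|_{0,T}$. For each $v\in f$ in turn, use the projections of Lemma 6 with $g=f$ to replace $q$ by
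$$\tilde q=Lq+\frac{\lambda_v}{t_{f\setminus v}}\,Mq.$$
This replacement has the following properties.

- It gives a polynomial of degree at most $r$ that is divisible by $\lambda_v$. For $f=\{v\}$ this is clear, since $Mq$ is constant and $t_\emptyset=1$. Otherwise $q$, $Lq$ and $Rq$ all vanish on the face $f\setminus v$. Hence $Mq\in X_{f\setminus v}$ does too, and it is divisible by $t_{f\setminus v}$.
- It preserves the trace on $f$, where $Rq=0$ and $t_{f\setminus v}=\lambda_v$.
- It preserves vanishing on $\{\lambda_{v'}=0\}$ for each $v'\in f\setminus v$, because it acts with $\lambda_{v'}$ fixed.
- It increases $\|\cdot\|_{0,T}$ by at most a constant factor, by Lemma 6 and (F2).

After $m+1$ replacements, $q$ is divisible by $B_f$. Now (17) gives (18).

*Conclusion.* Let $u=\sum_fz_f$ with $z_f\in Z_f$. Fix $T$ and put $p_m=(u-\sum_{\dim g<m}z_g)|_T$. On each $m$-dimensional face $f$ of $T$, we have $p_m=z_f$. Hence $\|z_f\|_{0,T}\le C_d\|p_m\|_{0,T}$, by (18) if $m<d$ and trivially if $m=d$.

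Induction on $m$ and the Cauchy–Schwarz inequality give, with a larger $C_d$,
$$C_d^{-1}\sum_{f\subseteq T}\|z_f\|_{0,T}^2\le\|u\|_{0,T}^2\le2^{d+1}\sum_{f\subseteq T}\|z_f\|_{0,T}^2.$$
Multiply by $|T|$, sum over $T$, and use the orthogonality within each $Z_f$. The condition number is at most $2^{d+1}C_d$. No shape regularity was used. ∎

## 7. Proof of Proposition 4

Let $\mu_i\le1\le\Lambda_i$ be the extreme eigenvalues of the two scaled Gram matrices, so that $\kappa_i=\Lambda_i/\mu_i$. Let $\psi_n$ be as in Lemma 5 with $\alpha=0$. The polynomial
$$u^*=(r+1)^{-2}\sum_{n\le r}\psi_n(0)\psi_n$$
satisfies $u^*(0)=1$ and $\|u^*\|=1/(r+1)$. We use the trace inequality
$$u(0)^2\le\|u\|^2+2\|u\|\,\|u'\|\le3\|u\|\,\|u\|_{H^1}.\tag{19}$$

*Case (a).* Let $\phi$ be a basis function of degree $n\ge2$, and put
$$q(\xi)=(\phi,\psi_n)\,(\psi_n',\psi_{n-1})\int_0^\xi\psi_{n-1}.$$
Then $q-\phi\in\mathcal P_{n-1}$, so $\phi$ has coefficient $1$ in the expansion of $q$. By (5),
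$$\mu_1\|\phi\|_{H^1}^2\le\|q\|_{H^1}^2\le Cr^2\|\phi\|^2.$$
The bound $\mu_1\|\phi\|_{H^1}^2\le Cr^2\|\phi\|^2$ also holds for $\phi\in\mathcal P_1$. Hence every $u=\sum_jc_j\phi_j$ satisfies
$$\|u\|_{H^1}^2\le\Lambda_1\sum_jc_j^2\|\phi_j\|_{H^1}^2\le C\kappa_1r^2\sum_jc_j^2\|\phi_j\|^2\le C\kappa_0\kappa_1r^2\|u\|^2.$$
By (19), $\|u^*\|_{H^1}\ge\frac13(r+1)^2\|u^*\|$. Taking $u=u^*$ proves the claim.

*Case (b).* Normalize the exceptional basis function by $\phi(0)=1$. It has coefficient $1$ in the expansions of both $u^*$ and the constant $1$. Hence $\|\phi\|^2\le\kappa_0(r+1)^{-2}$ and $\|\phi\|_{H^1}^2\le\kappa_1$. Now (19) gives $\kappa_0\kappa_1\ge(r+1)^2/9$. ∎

## References

1. M. Ainsworth and S. Jiang, *Preconditioning the mass matrix for high order finite element approximation on triangles*, SIAM J. Numer. Anal. 57 (2019), 355–377; and *Preconditioning the mass matrix for high order finite element approximation on tetrahedra*, SIAM J. Sci. Comput. 43 (2021), A384–A414.
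2. I. Babuška, A. Craig, J. Mandel and J. Pitkäranta, *Efficient preconditioning for the p-version finite element method in two dimensions*, SIAM J. Numer. Anal. 28 (1991), 624–661.
3. S. Beuchler, R. Schneider and C. Schwab, *Multiresolution weighted norm equivalences and applications*, Numer. Math. 98 (2004), 67–97.
4. P. D. Brubeck, P. E. Farrell, R. C. Kirby and C. Parker, *Fast solvers for the high-order FEM simplicial de Rham complex*, arXiv:2506.17406.
5. Z. Ciesielski and T. Figiel, *Spline bases in classical function spaces on compact $C^\infty$ manifolds, I and II*, Studia Math. 76 (1983).
6. W. Dahmen and R. Schneider, *Wavelets on manifolds I: Construction and domain decomposition*, SIAM J. Math. Anal. 31 (1999), 184–230.
7. C. F. Dunkl and Y. Xu, *Orthogonal Polynomials of Several Variables*, 2nd ed., Cambridge University Press, 2014.
8. P. Šolín and T. Vejchodský, *Higher-order finite elements based on generalized eigenfunctions of the Laplacian*, Int. J. Numer. Methods Eng. 73 (2008), 1374–1394.
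9. R. S. Falk and R. Winther, *The bubble transform: A new tool for analysis of finite element methods*, Found. Comput. Math. 16 (2016), 297–328.
10. K. Hu and R. Winther, *Well-conditioned frames for high order finite element methods*, J. Comput. Math. 39 (2021), 333–357; arXiv:1705.07113.
11. S. Li and W. Zheng, *Owner-selected bubble transforms and coefficient-robust Schwarz preconditioners for variable-degree hp finite elements*, arXiv:2606.03141.
12. W. Pazner, *The high-order finite element Duffy de Rham complex and low-order-refined preconditioning*, arXiv:2604.00148.
13. J. Schöberl, J. M. Melenk, C. Pechstein and S. Zaglmayr, *Additive Schwarz preconditioning for p-version triangular and tetrahedral finite elements*, IMA J. Numer. Anal. 28 (2008), 1–24.
14. L. R. Scott and S. Zhang, *Finite element interpolation of nonsmooth functions satisfying boundary conditions*, Math. Comp. 54 (1990), 483–493.
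15. W. Sweldens, *The lifting scheme: A construction of second generation wavelets*, SIAM J. Math. Anal. 29 (1998), 511–546.
16. G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.
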